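\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}

\def\ad{\operatorname{ad}}
\def\tr{\operatorname{tr}}
\def\tg{\operatorname{tg}}
\def\End{\operatorname{End}}
\def\g{\mathfrak g}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\<{\langle}
\def\>{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lie Groups without Totally Geodesic Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A totally geodesic submanifold of an $n$-dimensional Riemannian manifold is called nontrivial if its dimension is at least $2$ and at most $n-1$. A generic metric has no such submanifolds, but specific examples, which Spivak remarked were lacking, appear to be known only in dimension three. For every $n\geq4$ we give an explicit compact nilmanifold of dimension $n$, and an explicit negatively curved homogeneous space of dimension $n$, with no nontrivial totally geodesic submanifold. We show that left-invariant metrics with this property exist on every filiform nilpotent Lie group of dimension at least four, and on every semisimple Lie group of rank two, including $S^3\times S^3$, $SU(3)$, $Sp(2)$ and $G_2$. We also prove that every semisimple Lie group of rank $r\geq2$ has a left-invariant metric for which all totally geodesic submanifolds of positive codimension have dimension less than $r$.
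\end{abstract}

\maketitle

\section{Introduction}

One expects a Riemannian manifold chosen at random to have no totally geodesic submanifolds other than points, geodesics and open sets. Spivak makes this remark in \cite{Sp}, and adds that he does not know a specific example. The expectation was confirmed by Murphy and Wilhelm \cite{MW} in dimensions at least four; see also Lytchak and Petrunin \cite{LP}. These results are obtained by local perturbation. They do not exhibit a particular metric, and they give no information about homogeneous metrics. Specific examples were found by Tsukada \cite{Ts} among the three-dimensional Lie groups. As far as we know, the problem of finding specific examples, or homogeneous examples, has remained open in every higher dimension. We solve it in this paper.

Let $\g$ be a metric Lie algebra of dimension $n$, that is, a real Lie algebra with an inner product $\<\cdot,\cdot\>$. Let $G$ be a Lie group with Lie algebra $\g$, and give $G$ the corresponding left-invariant metric. We denote the Levi-Civita connection by $\nabla$ and the curvature by $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Our submanifolds are connected and immersed, and need not be complete. So the question we study is local, and its answer is the same for $G$ as for any manifold locally isometric to $G$.

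\begin{definition}
A vector subspace $V$ of $\g$ is {\em totally geodesic} if it is the tangent space at the identity of a totally geodesic submanifold of $G$. We write $\tg(\g)$ for the largest dimension of a proper totally geodesic subspace of $\g$. A totally geodesic submanifold is {\em nontrivial} if its dimension $k$ satisfies $2\leq k\leq n-1$.
\end{definition}

Since left translations are isometries, $G$ has no nontrivial totally geodesic submanifold exactly when $\tg(\g)=1$. We stress that a totally geodesic subspace need not be a subalgebra. For instance, real hyperbolic space is a solvable Lie group, and every subspace of its Lie algebra is totally geodesic. Thus the results on totally geodesic subalgebras in \cite{KP,CHN} do not give upper bounds for $\tg(\g)$. (For the case of hypersurfaces, see \cite{Ni}.) The general criterion is the following form of a theorem of Cartan, which holds in every real analytic Riemannian manifold; see \cite{Ts}.

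\begin{lemma}\label{L:cartan}
A subspace $V$ of $\g$ is totally geodesic if and only if, for every $j\geq0$, the tensor $\nabla^jR$ takes values in $V$ whenever all its arguments lie in $V$.
\end{lemma}

This has a useful consequence.

\begin{lemma}\label{L:usc}
On the set of Lie brackets on a fixed Euclidean space, the function $\tg$ is upper semicontinuous. In particular, for a given Lie algebra $\g$ and a given integer $d$, the inner products for which $\tg(\g)\leq d$ form an open set.
\end{lemma}

Our examples are easy to write down.

\begin{theorem}\label{T:explicit}
Let $n\geq4$, and let $\rho$ be a real number different from $\frac12$ and from $1-\frac n2$. Consider the metric Lie algebra $\g$ with orthonormal basis $\{H,X_1,\dots,X_{n-1}\}$ and relations
\[
[H,X_i]=\rho X_i+X_{i+1}+X_{i+2}+\dots+X_{n-1},\qquad [X_i,X_j]=0 .
\]
Then $\tg(\g)=1$.
\end{theorem}

Taking $\rho=0$, and taking $\rho$ large, we obtain:

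\begin{corollary}\label{C:explicit}
For every $n\geq4$, each of the following classes contains an $n$-dimensional manifold with no nontrivial totally geodesic submanifold:
\begin{enumerate}[\rm (a)]
\item compact nilmanifolds, with their locally homogeneous metrics;
\item homogeneous spaces with sectional curvature in $[-1-\varepsilon,-1+\varepsilon]$, for any given $\varepsilon>0$.
\end{enumerate}
\end{corollary}

The phenomenon is not confined to solvable groups. It occurs as soon as one element acts on the rest of the algebra with a cyclic vector.

\begin{theorem}\label{T:cyclic}
Let $\g$ be a Lie algebra of dimension $n\geq4$. Suppose that there are $X,Y\in\g$ such that
\[
X,\ Y,\ \ad(X)Y,\ \dots,\ \ad(X)^{n-2}Y
\]
is a basis of $\g$. Then the inner products for which $\tg(\g)=1$ form a nonempty open set.
\end{theorem}

A nilpotent Lie algebra of dimension $n$ is {\em filiform} if $\ad(X)^{n-2}\neq0$ for some element $X$. By the {\em rank} of a real semisimple Lie algebra we mean the dimension of its Cartan subalgebras.

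\begin{corollary}\label{C:cyclic}
Every filiform nilpotent Lie group of dimension at least four, and every semisimple Lie group of rank two, has a left-invariant metric with no nontrivial totally geodesic submanifold.
\end{corollary}

In particular, there are compact simply connected homogeneous examples, namely on $S^3\times S^3$, $SU(3)$, $Sp(2)$ and $G_2$.

The next proposition shows that some hypothesis is needed in Theorem \ref{T:cyclic}. It also shows that the open set need not be dense, so the theorem of Murphy and Wilhelm has no direct analogue for left-invariant metrics.

\begin{proposition}\label{P:limits}
Let $\g$ be a nilpotent Lie algebra of dimension $n\geq4$ that has an abelian ideal of codimension one.
\begin{enumerate}[\rm (a)]
\item There is an inner product for which $\tg(\g)=1$ if and only if $\g$ is filiform.
\item If $\g$ is filiform and $n\geq5$, then $\tg(\g)\geq2$ for all inner products in a nonempty open set.
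\end{enumerate}
\end{proposition}

Semisimple algebras of rank greater than two do not satisfy the hypothesis of Theorem \ref{T:cyclic}. Nevertheless, one can remove all their totally geodesic submanifolds except those of very small dimension.

\begin{theorem}\label{T:ss}
If $\g$ is a real semisimple Lie algebra of rank $r\geq2$, then the inner products for which $\tg(\g)\leq r-1$ form a nonempty open set.
\end{theorem}

For example, a bi-invariant metric on $SU(r+1)$ has totally geodesic subgroups of dimension $r^2$, whereas the metrics of Theorem \ref{T:ss} do not even have totally geodesic submanifolds of the dimension of a maximal torus. For $r\geq3$ we have not been able to decide whether one can achieve $\tg(\g)=1$; see Remark \ref{R:rank}.

Section \ref{S:prel} contains the proof of Lemma \ref{L:usc} and a reduction to almost abelian Lie algebras. These are studied in Section \ref{S:aa}, where Theorem \ref{T:cyclic} is proved. Semisimple algebras are treated in Section \ref{S:ss}. In Section \ref{S:ex} we deduce Theorem \ref{T:explicit}, the two corollaries and Proposition \ref{P:limits}.

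All Lie algebras are real and finite dimensional. For a vector $u$ in a Euclidean space, $u\otimes u$ denotes the map $x\mapsto\<u,x\>u$. A vector is {\em cyclic} for a linear map $A$ if its images under $A^j$, $j\geq0$, span the whole space. If $S$ is a symmetric linear map, a subspace is {\em $S$-isotropic} if $\<Sx,y\>=0$ for all $x,y$ in it.

\section{Preliminaries}\label{S:prel}

\begin{proof}[Proof of Lemma \ref{L:usc}]
By the Koszul formula, the tensors $\nabla^jR$ depend polynomially on the bracket. Suppose that $\mu_i\to\mu$, and that each $\mu_i$ has a totally geodesic subspace $V_i$ of the same dimension $k$. The Grassmannian is compact, so we may assume that $V_i\to V$. Each of the conditions in Lemma \ref{L:cartan} passes to the limit, and so $V$ is totally geodesic for $\mu$. This proves the first statement. The second follows, because the Gram--Schmidt procedure gives orthonormal bases that depend continuously on the inner product.
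\end{proof}

Given a Euclidean space $W$ and a linear map $A:W\to W$, let $\g_A=\R H\oplus W$ denote the {\em almost abelian} metric Lie algebra in which $H$ is a unit vector orthogonal to $W$, and
\[
[H,x]=Ax,\qquad [x,y]=0,\qquad\text{for all } x,y\in W.
\]
We always write $A=S+K$, with $S$ symmetric and $K$ skew-symmetric, and we set $m=\dim W$.

The next lemma uses the contraction of \.In\"on\"u and Wigner \cite{IW}. Transferring an open geometric condition from a degeneration back to the original algebra is a familiar device in the study of curvature; see \cite{Mi} and \cite[Section 3]{LW}.

\begin{lemma}\label{L:contract}
Let $X$ be a nonzero element of a Lie algebra $\g$, and let $A$ be the map induced by $\ad(X)$ on $W=\g/\R X$. For every inner product on $W$, there is an inner product on $\g$ for which $\tg(\g)\leq\tg(\g_A)$.
\end{lemma}

\begin{proof}
Choose $Y_1,\dots,Y_m\in\g$ that project to an orthonormal basis of $W$, and declare $X,\varepsilon Y_1,\dots,\varepsilon Y_m$ to be orthonormal. Relative to this basis, the components of $[X,\varepsilon Y_i]$ along the vectors $\varepsilon Y_j$ are the entries of $A$, and all other structure constants are $O(\varepsilon)$. So the brackets converge to the bracket of $\g_A$ as $\varepsilon\to0$, and Lemma \ref{L:usc} applies.
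\end{proof}

We will choose the inner product on $W$ by solving a Lyapunov equation. The solution is the observability Gramian of linear control theory; see for example \cite{So}.

\begin{lemma}\label{L:gram}
Let $A$ be an endomorphism of a real vector space $W$, and suppose that each complex eigenvalue of $A$ has geometric multiplicity at most $p$. For every sufficiently large $\lambda>0$, there are an inner product on $W$ and vectors $u_1,\dots,u_p\in W$ such that
\[
S=-\lambda I+\sum_{i=1}^pu_i\otimes u_i,
\]
and such that the vectors $(A^T)^ju_i$, for $1\leq i\leq p$ and $j\geq0$, span $W$.
\end{lemma}

\begin{proof}
By the rational canonical form, there are linear forms $\ell_1,\dots,\ell_p$ such that the forms $\ell_i\circ A^j$ span $W^*$. Take $\lambda$ so large that the eigenvalues of $C=A+\lambda I$ have positive real parts, and set
\[
\<x,y\>=2\int_0^\infty\sum_{i=1}^p\ell_i(e^{-tC}x)\,\ell_i(e^{-tC}y)\,dt .
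\]
If $\<x,x\>=0$, then $\ell_i(C^jx)=0$ for all $i,j$, and so $x=0$. Thus we have an inner product. Integrating the derivative of the integrand gives
\[
\<Cx,y\>+\<x,Cy\>=2\sum_{i=1}^p\ell_i(x)\ell_i(y).
\]
It remains to let $u_i$ be the vector dual to $\ell_i$.
\end{proof}

\section{Almost abelian Lie algebras}\label{S:aa}

In $\g_A$ the Koszul formula gives, for $x,y\in W$,
\begin{equation}\label{E:conn}
\nabla_HH=0,\quad \nabla_Hx=Kx,\quad \nabla_xH=-Sx,\quad \nabla_xy=\<Sx,y\>H .
\end{equation}
Introduce the symmetric map $B=S^2+SK-KS$. From \eqref{E:conn} we find, for $x,y,z\in W$,
\begin{equation}\label{E:curv}
\begin{aligned}
R(x,y)z&=\<Sx,z\>Sy-\<Sy,z\>Sx, &\qquad R(x,y)H&=0,\\
R(x,H)y&=\<Bx,y\>H, & R(x,H)H&=-Bx .
\end{aligned}
\end{equation}
We identify all tangent spaces of the group with $\g_A$ by left translation. By \eqref{E:conn}, if $hH+y$ is a parallel vector field along a curve with velocity $\alpha H+v$, where $y$ and $v$ take values in $W$, then
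\begin{equation}\label{E:par}
\dot y=-\alpha Ky+hSv .
\end{equation}

\begin{definition}
For $\tau\in\R$, let $S_\tau=e^{\tau K}Se^{-\tau K}$. We say that $\g_A$ is {\em admissible} if $m\geq3$, the map $S$ is invertible, and no subspace of $W$ other than $0$ and $W$ is invariant under all the maps $S_\tau$.
\end{definition}

\begin{lemma}\label{L:cases}
Suppose that $\g_A$ is admissible, and let $N$ be a nontrivial totally geodesic submanifold of the corresponding group. Then one of the following holds.
\begin{enumerate}[\rm (a)]
\item Each tangent space of $N$ is an $S$-isotropic subspace of $W$.
\item At each point of a nonempty open subset of $N$, the tangent space is $V=\R(cH+sa)\oplus V_0$, where $V_0\subseteq W$, the vector $a\in W$ is a unit vector orthogonal to $V_0$, the numbers $c,s$ are positive with $c^2+s^2=1$, and the subspace $E=\R a\oplus V_0$ is not $S$-invariant.
\end{enumerate}
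\end{lemma}

\begin{proof}
Let $k=\dim N$, so $2\leq k\leq m$. At each point of $N$, let $V$ be the tangent space, let $E$ be the orthogonal projection of $V$ to $W$, and let $c$ be the length of the orthogonal projection of $H$ to $V$. If $c$ vanishes identically, then $H$ is a normal field along $N$. So $0=\<\nabla_xH,y\>=-\<Sx,y\>$ for all $x,y\in V$, and we have (a).

Suppose that $c$ does not vanish identically and that (b) fails. We first find a connected open set $\Omega\subseteq N$ on which $c>0$ and on which $E$ is $S$-invariant and of constant dimension. If $0<c<1$ somewhere, let $\Omega$ be a component of the set where this is so. On $\Omega$ the space $V$ has the form described in (b), so $\dim E=k$, and $E$ is $S$-invariant because (b) fails. Otherwise $c$ is identically $1$, and we take $\Omega=N$. In this case $H$ is tangent to $N$ and $\dim E=k-1$. For $x\in E$ the vector $\nabla_xH=-Sx$ is tangent to $N$, so again $E$ is $S$-invariant.

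Take a geodesic $\gamma$ in $\Omega$ with velocity $\alpha H+v$, where $\alpha(0)\neq0$. Write $E_t$ for the space $E$ at $\gamma(t)$, and put $\tau(t)=\int_0^t\alpha$. Since $N$ is totally geodesic, its tangent spaces along $\gamma$ are spanned by parallel fields $h_jH+y_j$. The vectors $y_j(t)$ span $E_t$, and $v(t)\in E_t$. Hence by \eqref{E:par},
\[
\frac{d}{dt}\big(e^{\tau K}y_j\big)=h_je^{\tau K}Sv\in e^{\tau K}E_t .
\]
As the dimension of $E_t$ is constant, it follows that $e^{\tau(t)K}E_t=E_0$ for all $t$. So $E_0$ is invariant under $S_\tau$ for all $\tau$ near $0$, and then for all $\tau$ by analyticity. Since $E_0\neq0$, admissibility gives $E_0=W$. This is impossible if $\dim E=k-1$. Therefore $k=m$ and $0<c<1$ on $\Omega$.

Thus $N$ is a hypersurface. On $\Omega$ it has the unit normal $\nu=sH-ca$, and $V_0$ is the orthogonal complement of $a$ in $W$. Note that $\dim V_0\geq2$. For $x,y\in V_0$, the skew-symmetric map $R(x,y)$ preserves $V$, and so it annihilates $\nu$. By \eqref{E:curv},
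\[
\<Sx,a\>Sy=\<Sy,a\>Sx .
\]
Taking $x,y$ linearly independent and using the invertibility of $S$, we get $\<Sx,a\>=0$ for all $x\in V_0$. So $a$ is an eigenvector of $S$, and since $\Omega$ is connected, $a$ takes its values in a fixed eigenspace $W'$. Now $\nu$ is parallel along $N$. By \eqref{E:par}, the derivative of $-ca$ in the direction $x\in V_0$ equals $sSx$. Hence $Sx\in W'$, and so $x\in W'$. Consequently $W'=W$, and $S$ is a multiple of the identity. This contradicts admissibility.
\end{proof}

In case (b), the curvature tensor imposes the following restrictions.

\begin{lemma}\label{L:caseb}
Let $V$ be as in Lemma \ref{L:cases}{\rm (b)}, and let $\pi$ be the orthogonal projection of $W$ onto the orthogonal complement of $E$ in $W$.
\begin{enumerate}[\rm (a)]
\item For all $x,y\in E$ and $z\in V_0$, we have $\<Sx,z\>\,\pi Sy=\<Sy,z\>\,\pi Sx$.
\item If $\dim V\geq3$, then $S^{-1}B$ has a real eigenvector $z$ with $\<Sz,z\>=0$.
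\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=cH+sa$. The orthogonal complement of $V$ in $\g_A$ is spanned by $\nu=sH-ca$ and the image of $\pi$. For $x,y,z\in V_0$, the vector $R(x,y)z$ lies in $V$. By \eqref{E:curv}, so do the vectors
\begin{align}
R(x,e)z&=c\<Bx,z\>H+s\big(\<Sx,z\>Sa-\<Sa,z\>Sx\big),\label{E:R1}\\
R(x,e)e&=-c^2Bx+cs\<Bx,a\>H+s^2\big(\<Sx,a\>Sa-\<Sa,a\>Sx\big).\label{E:R2}
\end{align}

(a). Applying $\pi$ to $R(x,y)z$ gives the identity for $x,y\in V_0$. Applying $\pi$ to the $W$-component of \eqref{E:R1} gives it for $x\in V_0$ and $y=a$. The general case follows, since the difference of the two sides is bilinear and alternating in $x,y$.

(b). Since $E$ is not $S$-invariant, there is $y\in E$ with $\pi Sy\neq0$. Since $\dim V_0\geq2$, there is a nonzero $z\in V_0$ with $\<Sy,z\>=0$. By part (a), $Sz$ is orthogonal to $E$. In particular, $\<Sz,z\>=0$.

Taking the inner products of \eqref{E:R1} and \eqref{E:R2} with $\nu$, we obtain, for all $x\in V_0$,
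\[
\<Bx,z\>=\<Sx,z\>\<Sa,a\>-\<Sa,z\>\<Sx,a\>,\qquad \<Bx,a\>=0 .
\]
The right-hand side of the first equation vanishes. So, putting $x=z$ in the second equation, we see that $Bz$ is also orthogonal to $E$. Finally, put $x=z$ in \eqref{E:R2} and apply $\pi$ to the $W$-component. This gives $c^2Bz=-s^2\<Sa,a\>Sz$, as required.
\end{proof}

We can now treat the case where $S$ differs from a scalar by a map of rank one.

\begin{proposition}\label{P:rank1}
Suppose that $m\geq3$ and that $S=\sigma I+\kappa\,u\otimes u$, where $\sigma,\kappa\neq0$. If $S$ is invertible, and $u$ is cyclic for $A$ or for $A^T$, then $\tg(\g_A)=1$.
\end{proposition}

\begin{proof}
Every subspace that contains $u$ is $S$-invariant. So if such a subspace is invariant under one of the maps $A=S+K$, $A^T=S-K$ and $K$, then it is invariant under all three. Hence $u$ is cyclic for all three maps.

Let us check that $\g_A$ is admissible. We have $S_\tau=\sigma I+\kappa\,u_\tau\otimes u_\tau$, where $u_\tau=e^{\tau K}u$. If a subspace $U$ is invariant under every $S_\tau$, then for each $\tau$, either $u_\tau\in U$ or $u_\tau\in U^\perp$. These two conditions are closed and mutually exclusive, so one of them holds for all $\tau$. The vectors $u_\tau$ span $W$, because $u$ is cyclic for $K$. Thus $U=W$ or $U=0$.

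Now suppose that $N$ is a nontrivial totally geodesic submanifold. The form $\<Sx,x\>$ is definite on the hyperplane $u^\perp$, so $S$-isotropic subspaces have dimension at most one. We are therefore in case (b) of Lemma \ref{L:cases}, and we work on the open set given there. Since $E$ is not $S$-invariant, we have $\pi u\neq0$, and the orthogonal projection $\bar u$ of $u$ to $E$ is also nonzero. For $x\in E$ we have $\pi Sx=\kappa\<u,x\>\pi u$. Substituting in Lemma \ref{L:caseb}(a) and using $\sigma,\kappa\neq0$, we get
\[
\<x,z\>\<u,y\>=\<y,z\>\<u,x\>,\qquad\text{for all }x,y\in E,\ z\in V_0 .
\]
This says that every $z\in V_0$ is a multiple of $\bar u$. So $N$ is a surface, $V_0=\R\bar u$, and
\begin{equation}\label{E:au}
\<a,u\>=\<a,\bar u\>=0 .
\end{equation}

The vector fields $e=cH+sa$ and $x=\bar u/\|\bar u\|$ form a smooth orthonormal frame on our open set. By \eqref{E:au}, we have $Sa=\sigma a$, and so $\<Sa,x\>=0$. Since $N$ is totally geodesic, $\nabla_ex=\theta e$ for some function $\theta$. Differentiating the identity $\<x,H\>=0$ along $e$ gives
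\[
0=\theta c+\<x,\nabla_eH\>=\theta c-s\<x,Sa\>=\theta c .
\]
Hence $\nabla_ex=0$, and consequently $\nabla_ee=0$. So for each fixed $y\in W$, equation \eqref{E:conn} shows that the derivative of the function $\<y,e\>=s\<y,a\>$ along $e$ is
\[
\<\nabla_ey,e\>=\big\<cKy+s\<Sa,y\>H,\ cH+sa\big\>=cs\<Ay,a\> .
\]
Thus if $a$ is everywhere orthogonal to $y$, then it is everywhere orthogonal to $Ay$. Starting from \eqref{E:au}, we conclude that $a$ is orthogonal to $A^ju$ for all $j\geq0$. This is impossible, because $a$ is a unit vector and $u$ is cyclic for $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cyclic}]
Let $A$ be the map induced by $\ad(X)$ on $W=\g/\R X$, so $m=n-1\geq3$. The image of $Y$ is cyclic for $A$, and so each eigenvalue of $A$ has geometric multiplicity one. By Lemma \ref{L:gram}, for every large $\lambda$ there is an inner product on $W$ for which $S=-\lambda I+u\otimes u$, with $u$ cyclic for $A^T$. As $\tr S=\tr A$, the eigenvalues of $S$ are $-\lambda$ and $\tr A+(m-1)\lambda$. So $S$ is invertible when $\lambda$ is large, and Proposition \ref{P:rank1} gives $\tg(\g_A)=1$. By Lemma \ref{L:contract}, there is an inner product on $\g$ for which $\tg(\g)=1$. The set of such inner products is open by Lemma \ref{L:usc}.
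\end{proof}

\section{Semisimple Lie algebras}\label{S:ss}

When $A$ has no cyclic vector, Proposition \ref{P:rank1} cannot be applied. We use Lemma \ref{L:caseb}(b) instead, together with a general position argument.

\begin{lemma}\label{L:generic}
Let $A$ be an endomorphism of a real vector space $W$ of dimension $m\geq3$. Suppose that $A$ is diagonalisable over $\C$, that its nonzero eigenvalues are simple, and that its kernel has dimension $p\leq m/2$. Then for a dense set of inner products on $W$, the algebra $\g_A$ is admissible and $S^{-1}B$ has $m$ distinct complex eigenvalues.
\end{lemma}

\begin{proof}
Each nondegenerate symmetric bilinear form $b$ on $W_\C=W\otimes\C$ defines a transpose of $A$, and hence maps $S$, $K$ and $B$. They are regular functions of $b$. Consider the following two conditions on $b$:
\begin{enumerate}[\rm (i)]
\item $S$ is invertible and $S^{-1}B$ has distinct eigenvalues;
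\item $I$, $S$ and $[K,S]$ generate the associative algebra $\End(W_\C)$.
\end{enumerate}
Both conditions are Zariski open. If an inner product satisfies them, then it has the required properties, because a subspace that is invariant under every $S_\tau$ is invariant under $S$ and $[K,S]$. Moreover, every nonempty open set of real inner products is Zariski dense in the space of complex symmetric bilinear forms. So it suffices to show that each of (i) and (ii) holds for at least one complex form $b$.

For (i), we use $p\leq m-p$ to write $W_\C$ as a direct sum of $p$ invariant planes, each meeting the kernel of $A$ in a line, and $m-2p$ invariant lines. We make these summands mutually orthogonal. On a line with eigenvalue $d$, the map $S^{-1}B$ is multiplication by $d$. On a plane with eigenvalues $d$ and $0$, and for any $t\neq0$, we can declare orthonormal a basis in which
\[
A=\begin{pmatrix}d&t\\0&0\end{pmatrix},\qquad
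S=\begin{pmatrix}d&t/2\\t/2&0\end{pmatrix},\qquad
B=\begin{pmatrix}d^2-t^2/4&dt\\dt&3t^2/4\end{pmatrix}.
\]
Then $S$ is invertible on this plane, and
\[
\det(B-\mu S)=-\tfrac14t^2\big(\mu^2-d\mu+d^2+\tfrac34t^2\big).
\]
If we choose the values of $t$ for the planes one after another, avoiding finitely many values at each step, then all the eigenvalues of $S^{-1}B$ are distinct.

For (ii), let $D$ be a diagonal matrix similar to $A$, with diagonal entries $d_1,\dots,d_m$. Let $W_0$ and $W_1$ denote its kernel and its image. For a symmetric matrix $P$, choose a basis of $W_\C$ in which $A$ has the matrix $e^{\varepsilon P}De^{-\varepsilon P}$, and declare this basis to be orthonormal. Since $[P,D]$ is skew-symmetric, as $\varepsilon\to0$ we have
\[
S\to D,\qquad \varepsilon^{-1}[K,S]\to M:=[[P,D],D],
\]
and $M_{ij}=(d_i-d_j)^2P_{ij}$. Choose $P$ so that $M_{ij}\neq0$ whenever $d_i$ and $d_j$ are distinct and nonzero, and so that the block of $M$ from $W_1$ to $W_0$ is surjective. The latter is possible because $p\leq m-p$. By symmetry, the block from $W_0$ to $W_1$ is then injective.

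The algebra generated by $I$, $D$ and $M$ contains the projections onto the eigenspaces of $D$. Multiplying $M$ by these projections on both sides, we see that it contains $\End(W_1)$ and the two blocks just mentioned. So it contains all linear maps from $W_1$ to $W_0$ and from $W_0$ to $W_1$, and therefore it is the whole matrix algebra. Generating the whole algebra is an open condition. Hence (ii) holds for small $\varepsilon\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ss}]
Choose an element $X$ of a Cartan subalgebra of $\g$ at which the roots take distinct nonzero values. Let $A$ be the map induced by $\ad(X)$ on $W=\g/\R X$. It is diagonalisable over $\C$, its nonzero eigenvalues are simple, and its kernel has dimension $p=r-1$. There are at least $2r$ roots, so $m\geq5$ and $p\leq m/2$.

If $r=2$, then all the eigenvalues of $A$ are simple. So $A$ has a cyclic vector, and the result follows from Theorem \ref{T:cyclic}.

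Suppose that $r\geq3$. By Lemma \ref{L:gram}, there is an inner product on $W$ for which the form $\<Sx,x\>$ is negative definite on a subspace of codimension at most $r-1$. This property persists under small changes of the inner product. So by Lemma \ref{L:generic}, we may assume in addition that $\g_A$ is admissible and that $S^{-1}B$ has distinct eigenvalues. The map $S^{-1}B$ is self-adjoint for the nondegenerate form $\<Sx,y\>$, extended bilinearly to $W_\C$. Hence a basis of eigenvectors of $S^{-1}B$ is orthogonal for this form, and so no eigenvector $z$ satisfies $\<Sz,z\>=0$.

Let $N$ be a nontrivial totally geodesic submanifold of the group of $\g_A$. In case (a) of Lemma \ref{L:cases}, the tangent spaces of $N$ are $S$-isotropic, and so $\dim N\leq r-1$. In case (b), Lemma \ref{L:caseb}(b) gives $\dim N=2\leq r-1$. Thus $\tg(\g_A)\leq r-1$, and the theorem follows from Lemmas \ref{L:contract} and \ref{L:usc}.
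\end{proof}

\begin{remark}\label{R:rank}
The bound $r-1$ is the best that Lemma \ref{L:contract} can give. Indeed, the centraliser of every element $X$ of $\g$ has dimension at least $r$, so the kernel of $A$ has dimension at least $r-1$. This kernel is $S$-isotropic, and by \eqref{E:conn} it is a totally geodesic subalgebra of $\g_A$.
\end{remark}

\section{Examples}\label{S:ex}

\begin{proof}[Proof of Theorem \ref{T:explicit}]
Here $\g=\g_A$, where $W$ is spanned by $X_1,\dots,X_m$ and $m=n-1$. Let $u=X_1+\dots+X_m$. All the off-diagonal entries of $A+A^T$ are equal to $1$, and so
\[
S=\big(\rho-\tfrac12\big)I+\tfrac12\,u\otimes u .
\]
The eigenvalues of $S$ are $\rho-\frac12$ and $\rho-1+\frac n2$, and both are nonzero by hypothesis. For $0\leq j\leq m-1$, the vector $(A-\rho I)^ju$ is the sum of $X_{j+1}$ and a linear combination of $X_{j+2},\dots,X_m$. Hence $u$ is cyclic for $A$, and Proposition \ref{P:rank1} applies.
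\end{proof}

\begin{proof}[Proof of Corollary \ref{C:explicit}]
(a). Take $\rho=0$ in Theorem \ref{T:explicit}. Then $A$ is the $m\times m$ matrix with ones below the diagonal and zeros elsewhere. The corresponding nilpotent group is $G=\R\times\R^m$, with product and metric
\[
(t,x)(t',x')=(t+t',\,x+e^{tA}x'),\qquad dt^2+\|e^{-tA}dx\|^2 .
\]
As $A^m=0$, the matrix $e^{tA}$ has integer entries whenever $t$ is an integer multiple of $(m-1)!$. So $\Gamma=(m-1)!\,\Z\times\Z^m$ is a cocompact lattice in $G$, and $\Gamma\backslash G$ is the required nilmanifold.

(b). Take $\rho$ large, and multiply the inner product by $\rho^2$. This does not change the totally geodesic submanifolds, and it replaces $A$ by $\rho^{-1}A$. As $\rho\to\infty$, the map $\rho^{-1}A$ tends to $I$. So by \eqref{E:curv}, the curvature tensor tends to that of constant curvature $-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cyclic}]
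The semisimple case is Theorem \ref{T:ss} with $r=2$. Let $\g$ be filiform of dimension $n\geq4$, and choose $X,Y\in\g$ with $Z=\ad(X)^{n-2}Y\neq0$. A nilpotent Lie algebra of dimension $n$ is at most $(n-1)$-step, so $Z$ is central. Since $X$ is not central, $Z\notin\R X$. Thus $\ad(X)$ induces a nilpotent map $A$ on the $(n-1)$-dimensional space $\g/\R X$, and $A^{n-2}$ does not annihilate the image of $Y$. This image is therefore cyclic for $A$, and Theorem \ref{T:cyclic} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:limits}]
Let $W$ be an abelian ideal of codimension one. For any inner product on $\g$ we have $\g=\g_A$, where $A$ is nilpotent. By the criterion for totally geodesic subalgebras \cite[Lemma 1.2]{CHN}, or directly from \eqref{E:conn}, every $S$-isotropic subspace of $W$ is totally geodesic.

(a). If $\g$ is filiform, we apply Corollary \ref{C:cyclic}. If not, then $A$ has at least two Jordan blocks. So for every inner product, the kernel of $A$ is an $S$-isotropic subspace of dimension at least two.

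(b). By part (a) and its proof, $A$ has a single Jordan block. Choose a basis with $[H,X_i]=X_{i+1}$ for $1\leq i\leq n-2$ and $[H,X_{n-1}]=0$, and declare it to be orthonormal. The eigenvalues of $S$ are then $\cos(j\pi/n)$, for $j=1,\dots,n-1$. Since $n\geq5$, at least two of them are positive and at least two are negative. The same is true for all nearby inner products, and so for each of these, $W$ contains an $S$-isotropic plane.
\end{proof}

\end{document}
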